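# Edge rigidity for Dyson Brownian motion from a real barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Adhikari–Huang edge rigidity theorem for Dyson Brownian motion with general $\beta$ and potential. A real point to the right of the particles is moved by the force they exert on it, and we follow three power sums at that point. Positivity closes their equations, so no local law is needed. The proof uses weaker hypotheses than the original. It also gives a time interval of constant length, a matching lower bound, and tightness on the scale $N^{-2/3}$.

## 1. Introduction

### 1.1 The theorem

Let $\beta\ge1$. As in [AH, §2], the potential $V$ is real on $\mathbb R$ and analytic in $\mathbb C$. Put $b=-V'/2$. Dyson Brownian motion $\lambda_1\ge\dots\ge\lambda_N$ solves

$$d\lambda_i=\sqrt{\frac2{\beta N}}\,dB_i+\frac1N\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j}+b(\lambda_i)\,dt .$$

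Let $\mu_t=\frac1N\sum_i\delta_{\lambda_i(t)}$. For a measure $\mu$, write $\langle\mu,\phi\rangle=\int\phi\,d\mu$ and

$$\mathcal L_\mu\phi(y)=b(y)\phi'(y)+\frac12\int\frac{\phi'(y)-\phi'(y')}{y-y'}\,d\mu(y').$$

The particles are compared with probability measures $\rho_t$, defined for small $t\ge0$ and supported in a fixed interval $(-A,A)$, that solve the McKean–Vlasov equation

$$\frac d{dt}\langle\rho_t,\phi\rangle=\langle\rho_t,\mathcal L_{\rho_t}\phi\rangle,\qquad \phi\in C^2. \tag{1}$$

In [AH] this equation is written for $\phi(y)=1/(z-y)$, $z\notin\mathbb R$. That is equivalent, because these functions span a dense subspace of $C^2[-A,A]$. Set

$$E_t=\max\operatorname{supp}\rho_t,\qquad G_t(z)=\int\frac{d\mu_t(y)}{z-y},\qquad g_t(z)=\int\frac{d\rho_t(y)}{z-y}.$$

Fix $r>0$. We assume the following, where $\eta_*>0$ is a small scale that may depend on $N$.

- **(H0)** Near $E_0$ we have $g_0=F_1+\sqrt{F_2}$, where $F_1,F_2$ are holomorphic and $E_0$ is a simple zero of $F_2$.
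- **(H1)** All $\lambda_i(0)$ lie in $(-A,A)$, and $\lambda_1(0)\le E_0+\eta_*$.
- **(H2)** $|G_0(z)-g_0(z)|\le 1/(10N\operatorname{Im}z)$ whenever $\operatorname{Re}z\ge E_0+\eta_*$, $\operatorname{Im}z>0$ and $|z-E_0|<r$.
- **(H3)** $|G_0(z)-g_0(z)|\le N^{-2/3}$ for $|z|=A$.

**Theorem.** There are constants $c,T,C>0$, depending only on $V,(\rho_t),A,r$, with the following property. Assume (H0)–(H3) with $\eta_*\le c$. Let $C\le L\le cN^{1/3}$ and

$$f(t)=\max\{\sqrt{\eta_*}-ct,\ LN^{-1/3}\}^2 .$$

Then, with probability at least $1-CN^{1/3}e^{-cL}$,

$$E_t-Cf(t)\le\lambda_1(t)\le E_t+f(t)\qquad\text{for all }t\in[0,T].$$

For each fixed $t\in[0,T]$, these inequalities hold with probability at least $1-Ce^{-cL}$.

The edge rigidity theorem of Adhikari and Huang [AH, Theorem 4.3] is the upper bound, with high probability, for $L=M:=(\log N)^{12}$ and $t\le(\log N)^{-3}$. Their Assumption 4.1 contains (H0) and (H1), and it contains (H2) with $M$ in place of $10$. It also requires $|G_0-g_0|\le M/N$ on the upper half of a large contour around the supports. By conjugation symmetry and the maximum principle, this gives (H3) when $A$ is large. So the Theorem contains theirs, with the same function $f$, from time $0$ on.

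### 1.2 Previous work and what is new

Huang and Landon [HL] proved bulk rigidity for general $\beta$ and $V$ by estimating $G_t-g_t$ along complex characteristics. Landon and Yau [LY] proved edge rigidity for the matrix flows with $\beta=1,2$. Adhikari and Huang [AH] obtained it for general $\beta$ and $V$.

There are three closely related later works.

- For $V=0$, Aggarwal and Huang [AgH] proved $\lambda_1(t)\le E_t+(\log N)^{15}N^{-2/3}$ from time $C\sqrt{\eta_*}$ up to times of order one. They take $\rho_0=\mu_0$ and assume only a lower bound on the initial density.
- Huang and Xu [HX] proved macroscopic confinement for $V=0$ and arbitrary bounded initial data.
- Huang, Xu and Xu [HXX] bound the top particle on the scale $N^{-2/3}$ near a fixed positive time, for analytic $V$ and all $\beta>0$. This is a step in their proof of convergence to the Airy$_\beta$ line ensemble.

These results have different hypotheses, and we do not claim to recover them. Like [AH], all three bootstrap an estimate for $G_t-g_t$ along families of deterministic complex characteristics.

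The main contribution here is the proof. It removes the following parts of the argument in [AH]:

- the local law, with its moving spectral domains;
- the exclusion of particles through $|\operatorname{Im}G_t(z)|\ll1/(N\operatorname{Im}z)$ at positive times;
- the Grönwall argument with a singular kernel, and the dyadic martingale estimates;
- the infinite system of ODEs that propagates the square-root edge.

We use only Itô's formula, the exponential martingale inequality, and elementary facts about ODEs and holomorphic functions. Compared with [AH, Theorem 4.3], we also gain a constant $T$, a free parameter $L$, and the lower bound. We do not need the initial local law inside the spectrum that is assumed there. The interior local law of [AH], and its applications of rigidity to the central limit theorem and to universality, are separate statements that we neither use nor reprove.

### 1.3 The idea

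Let a real point $X_t>\lambda_1(t)$ move according to $\dot X_t=G_t(X_t)+b(X_t)$, and put

$$S_k=\frac1N\sum_i\frac1{(X_t-\lambda_i(t))^k}.$$

As long as $S_3$ is bounded, no particle reaches $X_t$. If we ignore the potential and the noise, then

$$\frac d{dt}S_1=0,\qquad\frac d{dt}\frac1{S_2}=-1,\qquad\frac d{dt}\frac{S_3}{S_2^3}=0 .$$

The noise involves higher power sums. Because $X_t$ is real, all terms in these sums are positive, and therefore

$$NS_j\le(NS_3)^{j/3}\qquad(j\ge3). \tag{2}$$

This closes the system. It makes the noise negligible until $1/S_2$ has dropped to order $N^{-1/3}$. At that time $X_t-E_t$ is of order $N^{-2/3}$.

Real barriers controlled by a Stieltjes transform go back to Batson, Spielman and Srivastava [BSS], with random versions in [SV, CT]. Characteristics driven by the empirical transform were used in the complex plane by von Soosten and Warzel [vSW]. Our description of $E_t$ as a critical value follows Biane's for $V=0$ [Bi]. The iteration in Lemma 3 is Ovsyannikov's [Ov]. The profile $f$, and the idea of comparing characteristics with the moving edge, come from [AH].

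**Conventions.** Throughout, $\varepsilon=N^{-1/3}$. The constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $V,(\rho_t),A,r$. We decrease $T\le1$ finitely many times, which does not affect earlier constants. The exponential martingale inequality [RY, Ch. IV] says that a continuous local martingale with $M_0=0$ and quadratic variation at most $v$ satisfies

$$\mathbb P\big(\sup_t|M_t|\ge a\big)\le2e^{-a^2/(2v)}. \tag{3}$$

## 2. The equations

Put $\gamma=\frac1\beta-\frac12$, so that $|\gamma|\le\frac12$. Itô's formula, with the interaction term symmetrized, gives

$$d\langle\mu_t,\phi\rangle=\langle\mu_t,\mathcal L_{\mu_t}\phi\rangle\,dt+\frac\gamma N\langle\mu_t,\phi''\rangle\,dt+dM^\phi,\qquad d[M^\phi]=\frac2{\beta N^2}\langle\mu_t,\phi'^2\rangle\,dt. \tag{4}$$

For a compactly supported probability measure $\mu$, let $G(z)=\int(z-y)^{-1}d\mu(y)$ and

$$R_\mu(z)=\int\frac{b(y)-b(z)-b'(z)(y-z)}{(y-z)^2}\,d\mu(y).$$

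The integrand is entire in $(y,z)$. For $\phi(y)=1/(z-y)$, the double integral in $\langle\mu,\mathcal L_\mu\phi\rangle$ contributes $-GG'$. Hence

$$\langle\mu,\mathcal L_\mu\phi\rangle=-(G+b)G'-b'G+R_\mu, \tag{5}$$

with the right side evaluated at $z$.

Suppose that $X_t>\lambda_1(t)$ solves $\dot X=G_t(X)+b(X)$. At this point $S_1=G_t$, $S_2=-G_t'$ and $S_3=G_t''/2$. Apply (4) to $(X_t-y)^{-k}$, using (5) and its first two $z$-derivatives. The motion of $X$ cancels the terms with the factor $G+b$, and we obtain

$$\dot X=S_1+b,\qquad dS_1=(-b'S_1+R)\,dt+d\mathcal E_1, \tag{6}$$

$$dS_2=(S_2^2-2b'S_2+b''S_1-R')\,dt+d\mathcal E_2, \tag{7}$$

$$dS_3=\big(3S_2S_3-3b'S_3+\tfrac32b''S_2-\tfrac12b'''S_1+\tfrac12R''\big)\,dt+d\mathcal E_3. \tag{8}$$

Here $b$, $R=R_{\mu_t}$ and their derivatives are evaluated at $X_t$. The noise terms start at $0$ and satisfy

$$d\mathcal E_k=\gamma k(k+1)\,\varepsilon^3S_{k+2}\,dt+dM_k,\qquad d[M_k]=\frac{2k^2}\beta\,\varepsilon^6S_{2k+2}\,dt. \tag{9}$$

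Similarly, suppose that $x_t>E_t$ solves $\dot x=g_t(x)+b(x)$, and put

$$s_k=\int(x_t-y)^{-k}\,d\rho_t(y).$$

By (1), the quantities $x,s_1,s_2,s_3$ satisfy (6)–(8) with $R=R_{\rho_t}$ and no noise.

## 3. Three preliminary lemmas

### The deterministic edge

**Lemma 1.** There are a constant $W\in(0,1]$ with $3W^2<r$ and a $C^1$ function $\omega:[0,T]\to[0,W/2]$, with $\omega_0=0$ and $\dot\omega\asymp1$, such that the following holds. For $0<w\le W$, the solution $x_t=x_t(w)$ of

$$\dot x=g_t(x)+b(x),\qquad x_0=E_0+w^2,$$

stays in $(E_t,A+1]$ as long as $h=h_t(w):=w-\omega_t$ is positive. During this time,

$$x_t-E_t=(1+O(t))\,h^2,\qquad s_1=O(1),\qquad s_2\asymp1/h .$$

*Proof.* By (H0), the function $\psi(w)=g_0(E_0+w^2)$, defined for small $w$ with $\operatorname{Re}w>0$, extends holomorphically to a disc around $0$, and $\psi'(0)\ne0$. It is real and decreasing for $w>0$, so $\psi'(0)<0$. Define $(x_t(w),u_t(w))$ by the ODE

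$$\dot x=u+b(x),\qquad\dot u=-b'(x)u+R_{\rho_t}(x),\qquad(x_0,u_0)=(E_0+w^2,\psi(w)).$$

The right side is continuous in $t$ and entire in $(x,u)$. So for small $T$, and $w$ in a fixed disc, the solution is bounded, holomorphic in $w$, and real for real $w$.

Write $x',u'$ for derivatives in $w$. By Cauchy's estimates, each $w$-derivative is within $O(t)$ of its initial value. Choose $W$ small and then $T$ small. For real $|w|\le W$ we then have $|x_t|\le A+1$ and

$$x'=2w+O(t),\qquad x''=2+O(t),\qquad-u'\asymp1,\qquad-\dot x'=-u'-b'(x)x'\asymp1 .$$

Thus $x_t'$ has a unique zero $\omega_t\in[0,W/2]$, and $\dot\omega=-\dot x'/x''\asymp1$. For $w>\omega_t$,

$$x_t'(w)\asymp h,\qquad x_t(w)-x_t(\omega_t)=(1+O(t))h^2 .$$

It remains to relate these curves to $\rho_t$. Fix $t$ and $w\in(\omega_t,W]$. On a small disc $D$ centred at $w$, the function $\operatorname{Re}x_s'$ has a positive lower bound, uniformly in $s\le t$. So $x_s$ is injective on $D$, and maps the upper half of $D$ into the upper half-plane. On that half-disc, (1) and (5) show that $\Delta_s=g_s(x_s)-u_s$ solves

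$$\dot\Delta=-\big(g_s'(x_s)+b'(x_s)\big)\Delta,\qquad\Delta_0=0 .$$

Hence $g_s=u_s\circ x_s^{-1}$ on the image of the half-disc. The right side is holomorphic on $x_s(D)$ and real on the real axis. By Stieltjes inversion, $\rho_s$ has no mass in an interval around $x_s(w)$, whose radius can be chosen independent of $s\le t$.

Test (1) with a smooth step function that rises inside this gap. The right side of (1) vanishes, so the mass to the right of $x_s(w)$ is locally constant in $s$. It is therefore zero. We conclude that $x_t(w)>E_t$, that $s_1=u_t(w)$, and that $s_2=-u_t'/x_t'\asymp1/h$.

Finally let $w\downarrow\omega_t$. We get $x_t(\omega_t)\ge E_t$, and equality holds because $s_2\to\infty$. ∎

### The initial values

**Lemma 2.** Let $\max\{\sqrt{\eta_*},\varepsilon\}\le w\le W$ and $X_0=x_0=E_0+w^2$. Then $\lambda_1(0)<x_0$, and at time $0$,

$$|S_1-s_1|\le C\varepsilon^2w^{-1},\qquad|S_2-s_2|\le C\varepsilon w^{-2},\qquad S_3\le Cw^{-3}.$$

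*Proof.* Hypothesis (H2) applies at $x_0+i\eta$ for $0<\eta\le2\varepsilon w$. Letting $\eta\downarrow0$ shows that no particle sits at $x_0$. So $d_1:=x_0-\lambda_1(0)>0$ by (H1). Also $s_3\le s_2/w^2\le Cw^{-3}$ by Lemma 1.

For $d>0$, the quantity

$$\operatorname{Re}\Big(\frac1{d+i\eta}-\frac1{d+2i\eta}\Big)=\frac{3\eta^2d}{(d^2+\eta^2)(d^2+4\eta^2)}$$

is at most $3\eta^2d^{-3}$. It is at least $\frac3{10}\eta^2d^{-3}$ if $\eta\le d$. Take $\eta=\min\{d_1,\varepsilon w\}$ and $d=x_0-y$, and integrate against $\mu_0$ and $\rho_0$. By (H2), the two integrals differ by at most $3/(20N\eta)$. Therefore

$$S_3\le10s_3+\frac1{2N\eta^3}\le10s_3+\frac12S_3+\frac12w^{-3},$$

which proves the third bound.

Now take $\eta=\varepsilon w$. Since $|(d+i\eta)^{-1}-d^{-1}+i\eta d^{-2}|\le\eta^2d^{-3}$, hypothesis (H2) gives

$$|(S_1-s_1)-i\eta(S_2-s_2)|\le\eta^2(S_3+s_3)+\frac1{N\eta}\le\frac{C\varepsilon^2}w .$$

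The real and imaginary parts give the other two bounds. ∎

### The nonlocal term

The next lemma serves only to control the term $R$ in (6)–(8). That term vanishes when $V$ is quadratic. Put $A_1=A+2$.

**Lemma 3.** With probability at least $1-Ce^{-c\sqrt N}$, for all $t\le T$ the particles lie in $(-A_1,A_1)$ and

$$|R_{\mu_t}-R_{\rho_t}|+|R_{\mu_t}'-R_{\rho_t}'|\le C\varepsilon^2\quad\text{on }[-A_1,A_1].$$

*Proof. Confinement.* Let $\tau$ be the first time a particle reaches $\pm A_1$. In this paragraph only, evaluate $S_k$ at the point $A+1+vt$, where $v$ is a large constant and $T\le1/v$. Initially $S_2\le1$. Stop at $T\wedge\tau$, or earlier if $S_2$ reaches $2$.

Until then, $S_1\le\sqrt2$, $S_2^2\le S_1S_3$ and $S_{k+1}\le\sqrt{2N}S_k$. By (4), the drift of $S_2$ is at most

$$2S_1S_3+S_2^2+CS_3-2vS_3+3S_4/N\le-S_3$$

when $v$ is large. Its quadratic variation grows at rate at most $8S_6/N^2\le24S_3/\sqrt N$. So the stopped process $\exp(\sqrt NS_2/12)$ is a supermartingale, and $S_2$ reaches $2$ with probability at most $e^{-\sqrt N/12}$. If it does not, then $\lambda_1<A+1+vt\le A_1$ on $[0,T\wedge\tau]$. The same argument applies on the left, so $\mathbb P(\tau\le T)\le2e^{-\sqrt N/12}$.

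*Analytic test functions.* Put $\nu_t=\mu_t-\rho_t$ and $\mathcal K_t=\mathcal L_{\mu_t+\rho_t}$. For entire $\phi$, write $|\phi|_p=\max_{|z|\le p}|\phi(z)|$. Subtracting (1) from (4) gives

$$\langle\nu_t,\phi\rangle=\xi_t(\phi)+\int_0^t\langle\nu_s,\mathcal K_s\phi\rangle\,ds,\qquad\xi_t(\phi)=\langle\nu_0,\phi\rangle+\frac\gamma N\int_0^t\langle\mu_s,\phi''\rangle\,ds+M_t^\phi. \tag{10}$$

Take $\phi=y^k$ with $k\ge1$, and $t\le T\wedge\tau$. We bound the three terms of $\xi_t$ in absolute value.

- The first is at most $A^{k+1}\varepsilon^2$, by (H3) and Cauchy's formula.
- The second is at most $k^2A_1^k/N$.
- By (3), the third stays below $k^2A_1^k\varepsilon^2$, except with probability $2\exp(-k^2N^{2/3}/4)$.

Take a union bound over $k$, and work on the resulting event intersected with $\{\tau>T\}$. Summing Taylor series gives

$$|\xi_t(\phi)|\le C\varepsilon^2|\phi|_{2A_1}\qquad\text{for all entire }\phi\text{ and all }t\le T.$$

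For $2A_1\le p<p+\delta\le3A_1$, Cauchy's estimate gives $|\mathcal K_s\phi|_p\le C|\phi'|_p\le C\delta^{-1}|\phi|_{p+\delta}$. Using this $n$ times with $\delta=1/n$, we get

$$|\mathcal K_{t_n}\cdots\mathcal K_{t_1}\phi|_{2A_1}\le(Cn)^n|\phi|_{3A_1}.$$

Now iterate (10). The $n$-th term is an integral over a simplex of volume $t^n/n!$, and $(Cnt)^n/n!\le2^{-n}$ when $T$ is small. The remainder tends to zero for the same reason. Hence $|\langle\nu_t,\phi\rangle|\le C\varepsilon^2|\phi|_{3A_1}$. Apply this to the integrand of $R$ and to its $z$-derivative. ∎

## 4. The barrier

**Proposition.** Let $\ell$ exceed a sufficiently large constant, and let $\max\{\sqrt{\eta_*},\ell\varepsilon\}\le w\le W$. Write $x_t=x_t(w)$ and $h=h_t(w)$. Let $t_w$ be the last time in $[0,T]$ at which $h\ge\ell\varepsilon$. Let $X$ solve

$$\dot X=G_t(X)+b(X),\qquad X_0=x_0 .$$

With probability at least $1-Ce^{-c\ell}$, for all $t\le t_w$,

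$$\lambda_1(t)<X_t,\qquad|X_t-x_t|\le C\min\{\varepsilon^2,\varepsilon t\},\qquad S_2\asymp1/h .$$

*Proof.* Let $K\ge1$ be a large constant, to be chosen in Step 4. Constants written $C$ do not depend on $K$, and $\ell$ is large in terms of $K$. Let $\sigma$ be the first time at which one of the inequalities

$$S_3<Kh^{-3},\qquad\tfrac12<S_2/s_2<2,\qquad|X-x|+|S_1-s_1|<1,\qquad\max_i|\lambda_i|<A_1 \tag{11}$$

fails, with $\sigma=t_w$ if none fails by then. They all hold at time $0$, by (H1) and Lemmas 1 and 2. The first one gives

$$X-\lambda_1\ge(NS_3)^{-1/3}\ge K^{-1/3}\varepsilon h .$$

So $X$ is well defined and adapted on $[0,\sigma]$, and stays to the right of the particles. We work on this interval, where $S_2\asymp1/h$.

Put $\theta=(\ell\varepsilon/h)^{1/4}\le1$. Since $-\dot h\asymp1$,

$$\int_0^{t_w}\frac\theta h\,dt\le C. \tag{12}$$

**Step 1: the noise.** We claim that, with probability at least $1-6e^{-c_K\ell}$,

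$$|\mathcal E_k|\le e_k:=\varepsilon^{3-k}h^{-k}\theta\qquad\text{on }[0,\sigma],\quad k=1,2,3. \tag{13}$$

By (2) and (11), $S_j\le C_K\varepsilon^{3-j}h^{-j}$ for $3\le j\le8$. Let $I_k(t)=\int_0^{t\wedge\sigma}e_k^{-1}\,d\mathcal E_k$. By (9), the absolute drift of $I_k$ and the rate of its quadratic variation are at most

$$\frac{C_K\varepsilon}{h^2\theta}\qquad\text{and}\qquad\frac{C_K\varepsilon}{h^2\theta^2},$$

respectively. Since $\varepsilon/h=\theta^4/\ell$, both are at most $C_K\theta/(\ell h)$. By (12), both integrate to at most $C_K/\ell$. So (3) gives $\sup|I_k|\le\frac12$, except with probability $2e^{-c_K\ell}$.

Integration by parts gives $\mathcal E_k=e_kI_k-\int I_k\,de_k$. As $e_k$ is increasing, (13) follows.

From now on, assume (13) and the event of Lemma 3. Since $\ell\le N^{1/3}$, this has the required probability. The rest of the proof is deterministic.

**Step 2: $X$ and $S_1$.** Let $D=|X-x|+|S_1-s_1|$. The right side of (6) is Lipschitz in $(X,S_1)$ on bounded sets. Lemma 2, Lemma 3 and (13) give

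$$D(t)\le C\varepsilon^2\Big(\frac1w+\frac\theta h\Big)+C\int_0^tD\,ds .$$

The first term increases with $t$, so Grönwall's inequality yields

$$D\le C\varepsilon^2\Big(\frac1w+\frac\theta h\Big)\le\frac{C\varepsilon}\ell. \tag{14}$$

Now integrate $|\dot X-\dot x|\le CD$. Using (12) and $t\le C\omega_t\le Cw$, we get $|X-x|\le C\min\{\varepsilon^2,\varepsilon t\}$.

**Step 3: $S_2$.** The functions $P_k=S_k-\mathcal E_k$ are $C^1$ in time. By (13),

$$P_2=S_2\big(1+O(\varepsilon\theta/h)\big),$$

and $\varepsilon\theta/h\le1/\ell$. Thus $P_2\asymp1/h$. With $Y=1/S_2$, we also have $|1/P_2-Y|\le C\varepsilon$. By (7),

$$\frac d{dt}\frac1{P_2}=-1+2b'Y-(b''S_1-R')Y^2+O\Big(\frac{\varepsilon\theta}h\Big).$$

The function $y=1/s_2$ solves $\dot y=-1+2b'y-(b''s_1-R_{\rho_t}')y^2$, with coefficients evaluated at $x_t$. By (14) and Lemma 3, the coefficients of the two equations differ by $O(\varepsilon)$. By Lemma 2, so do the initial values. Using (12), we find

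$$|Y-y|\le C\varepsilon+C\int_0^t|Y-y|\,ds .$$

Hence $|Y-y|\le C\varepsilon$, and

$$|s_2/S_2-1|\le C\varepsilon/h\le C/\ell. \tag{15}$$

**Step 4: $S_3$.** By (7), (8), (11) and (13),

$$\dot P_2=S_2^2+O(h^{-1}),\qquad\dot P_3=3S_2S_3+O(Kh^{-3}),\qquad|P_3|\le2Kh^{-3}.$$

The leading terms cancel in the derivative of $P_3/P_2^3$:

$$\frac d{dt}\frac{P_3}{P_2^3}=\frac{3S_2(S_2\mathcal E_3-S_3\mathcal E_2)}{P_2^4}+O(K)=O\Big(\frac\theta h+K\Big).$$

The last step uses (13) and $K\varepsilon/h\le K/\ell\le1$. Initially $P_3/P_2^3\le C$, by Lemma 2. Integrating with (12), and adding back $\mathcal E_3$, we obtain

$$S_3\le C_1(1+KT)\,h^{-3},$$

where $C_1$ does not depend on $K$. Fix $K\ge3C_1$, and then take $T\le1/K$. This gives $S_3\le\frac23Kh^{-3}$.

Together with (14), (15) and Lemma 3, this shows that all the inequalities in (11) still hold at time $\sigma$. Hence $\sigma=t_w$, and the Proposition follows. ∎

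## 5. Proof of the Theorem

Put $\ell=L/4$ and $w_*=\max\{\sqrt{\eta_*},L\varepsilon\}$. Then $f(t)=\max\{w_*-ct,L\varepsilon\}^2$. By the choice of $c$ and $C$ in the Theorem, we may assume that $w_*$ is small and $\ell$ is large.

Consider the grid of points $w_*+j\ell\varepsilon\le W$, for $j=0,1,2,\dots$. It has at most $N^{1/3}$ points. For each $t$ we will use the Proposition at only two grid points, both deterministic. Both probability bounds then follow by a union bound.

**Upper bound.** Fix $t\le T$. Let $w$ be the smallest grid point with $h=h_t(w)\ge\ell\varepsilon$. It exists because $\omega_t\le W/2$ and $w_*$ is small. By the Proposition and Lemma 1,

$$\lambda_1(t)-E_t\le(1+Ct)h^2+C\min\{\varepsilon^2,\varepsilon t\}. \tag{16}$$

Suppose first that $w\ne w_*$. Then $h<2\ell\varepsilon=L\varepsilon/2$, by minimality. For small $T$ and large $L$, the right side of (16) is at most $L^2\varepsilon^2\le f(t)$.

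Suppose now that $w=w_*$. Fix a constant $c_0>0$ with $\dot\omega\ge2c_0$. Since $h\le w_*$ and $\varepsilon\le h/\ell$, the right side of (16) is at most

$$h^2+Cth\Big(w_*+\frac1\ell\Big)\le h^2+2c_0th\le(h+c_0t)^2 .$$

Moreover $0<h+c_0t\le w_*-c_0t$. So the bound is at most $f(t)$, provided $c\le c_0$.

This proves the upper bound. In both cases we also have $h^2\le f(t)$ and $h\le w_*$.

**Lower bound.** Let $\Lambda$ be a large constant. Choose a grid point $\tilde w$ with

$$\Lambda h\le h_t(\tilde w)\le(\Lambda+1)h .$$

This is possible because the grid spacing is at most $h$, and $(\Lambda+1)w_*\le W/2$ when $w_*$ is small. Let $X$ and $\tilde X$ be the barriers for $w$ and $\tilde w$ at time $t$. For large $\Lambda$, the estimate on $S_2$ in the Proposition gives

$$\sum_i(X-\lambda_i)^{-2}\ge4\sum_i(\tilde X-\lambda_i)^{-2}.$$

So $\tilde X-\lambda_i\ge2(X-\lambda_i)$ for some $i$. By the Proposition and Lemma 1, $X\ge E_t-C\varepsilon^2$ and $\tilde X\le E_t+Ch^2$. Therefore

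$$\lambda_1(t)\ge\lambda_i(t)\ge2X-\tilde X\ge E_t-Cf(t).\qquad∎$$
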